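\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cor*}{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}
\newtheorem*{rmk*}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BB}{\mathbb B}
\newcommand{\LL}{\mathbb L}
\newcommand{\K}{\mathsf K}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\KU}{\mathrm{KU}}
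\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\BBr}{\mathbf{Br}}
\newcommand{\PPic}{\mathbf{Pic}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gpic}{\mathbb G_{\mathrm{pic}}}
\newcommand{\et}{\textnormal{\'et}}
\newcommand{\wX}{\widetilde X}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\colim}{colim}

\title{Which Azumaya algebras satisfy\\ the $K(1)$-local K\"unneth formula?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ramzi identified the $p$-primary torsion in the Brauer spectrum of a semilocal $\Z[\frac1p]$-algebra with that in a strict Picard spectrum of its $K(1)$-local $K$-theory. He conjectured a K\"unneth formula for Azumaya algebras that would extend this to all qcqs $\Z[\frac1p]$-schemes. We disprove the conjecture at every prime, already for smooth affine or projective complex threefolds. We then prove the correct general statement: the strict Picard spectrum sees exactly the Brauer classes that satisfy the K\"unneth formula. Such a class becomes divisible by $p$ on a universal pro-$p$ cover. Conversely, on finite-dimensional schemes, divisibility by an explicit power of $p$ suffices. This power depends only on the cohomological dimension, and it is optimal in every dimension.
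\end{abstract}

\tableofcontents

\section*{Introduction}
\subsection*{Background}

Fix a prime $p$. All schemes in this paper are qcqs and have $p$ invertible. We write $\K=L_{K(1)}K$, and $\Sph_W$ for the spherical Witt vectors of $\overline{\F}_p$.

The \emph{strict Picard spectrum} of a commutative ring spectrum $R$ is the connective mapping spectrum $\Gpic(R)=\Map(\Z,\PPic(R))$, studied by Carmeli \cite{Car}. Burklund, Schlank and Yuan computed it for algebraically closed Lubin--Tate theories \cite{BSY}. Using their computation, Ramzi \cite{Ram} related the strict Picard spectrum of $\K(X)$ to the Brauer group of the scheme $X$. The comparison sends an Azumaya algebra to its $K$-theory. For this to be multiplicative one needs a K\"unneth formula.

\begin{defn*}[{\cite[Definition 3.15]{Ram}}]
A class $\alpha\in\Br(X)$ is \emph{good} if, for every $X$-linear category $C$, the map
\[\K(X,\alpha)\otimes_{\K(X)}\K(C)\to \K(\Perf(X,\alpha)\otimes_{\Perf(X)}C)\]
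is an equivalence. The components of the good classes form $\widetilde{\BBr}(X)\subset\BBr(X)$.
\end{defn*}

The main theorem of \cite{Ram} provides inclusions of components
\begin{equation}\label{eq:chain}
\widetilde{\BBr}(X)[p^\infty]\ \subset\ \Gpic(\K(X)\otimes\Sph_W)[p^\infty]\ \subset\ \BBr(X)[p^\infty].
\end{equation}
It shows that both are equivalences for semilocal rings, and for $R[\frac1p]$ when $R$ is $p$-henselian. Conjecture 3.5 of \cite{Ram} predicts the K\"unneth formula for any two $p$-power torsion Azumaya algebras on any $X$. This would make both inclusions equivalences in general. The conjecture is false, and so are its restrictions to affine or to finite-dimensional schemes, which are also suggested there.

\begin{thmx}[Section \ref{sec:counter}]\label{thm:A}
For every prime $p$ there are smooth complex threefolds $X$, one affine and one projective, each with an Azumaya algebra $A$ of degree $p$ such that
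\[\K(A)\otimes_{\K(X)}\K(A^{\mathrm{op}})\to\K(X)\]
is not an equivalence. In the affine example,
\[\pi_0\big(\BBr(X)[p^\infty]\big)=\Z/p\quad\text{and}\quad\pi_0\big(\Gpic(\K(X)\otimes\Sph_W)[p^\infty]\big)=0.\]
In the projective example, $\K(A)$ is not an invertible $\K(X)$-module.
\end{thmx}

So the second inclusion in \eqref{eq:chain} can be proper. The first never is.

\begin{thmx}[Section \ref{sec:cell}]\label{thm:B}
For every $X$, the map $\alpha\mapsto\K(X,\alpha)$ is an equivalence
\[\widetilde{\BBr}(X)[p^\infty]\xrightarrow{\ \simeq\ }\Gpic(\K(X)\otimes\Sph_W)[p^\infty].\]
\end{thmx}

It remains to say which classes are good. Put $X_\infty=X\otimes_\Z\Z[\zeta_{p^\infty}]$, and call a finite tower of $\Z/p$-torsors over $X_\infty$ a \emph{$p$-cover} of $X$. Let $\wX$ be any cofiltered limit of $p$-covers with $H^1(\wX,\Z/p)=0$. One obtains such a scheme by forming the fibre product of all $\Z/p$-torsors and repeating this countably many times. The criterion of \cite[Corollary 3.2]{Ram} covers the classes that vanish on a Galois $p$-cover. What matters turns out to be their divisibility on $\wX$.

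Call $X$ \emph{finite-dimensional} if it has finite Krull dimension and its residue fields have bounded virtual mod $p$ cohomological dimension. Define
\[c_0=3,\qquad c_1=2p+1,\qquad c_{r+2}=c_r+2(p-1)(p^{r+1}+1).\]
These numbers grow like $p^r$. They are $3,5,9,15,27,\dots$ for $p=2$, and $3,7,19,47,\dots$ for $p=3$.

\begin{thmx}[Sections \ref{sec:nec} and \ref{sec:suff}]\label{thm:C}
Let $\alpha\in\Br(X)$ be $p$-power torsion.
\begin{enumerate}
\item If $\alpha$ is good, then it is divisible by $p$ in $\Br(\wX)$.
\item Suppose that $X$ is finite-dimensional and that $H^s(\wX,\Z/p)=0$ for $s\geq c_r$. If $\alpha$ is divisible by $p^r$ in $\Br(\wX)$, then it is good.
\end{enumerate}
\end{thmx}

Under the hypotheses on $X$ in (2), the cokernel on $\pi_0$ of the second inclusion in \eqref{eq:chain} is therefore killed by $p^r$. None of the thresholds $c_r$ can be raised.

\begin{thmx}[Section \ref{sec:opt}]\label{thm:D}
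For every $r\geq0$ there is a simply connected smooth affine complex variety $X$ of dimension $c_r$ such that $\Br(X)[p^\infty]$ is cyclic and its subgroup of good classes has index exactly $p^{r+1}$.
\end{thmx}

The two halves of Theorem \ref{thm:C} give necessary and sufficient conditions.

\begin{cor*}[Section \ref{sec:suff}]
Let $X$ be finite-dimensional.
\begin{enumerate}
\item If $H^s(\wX,\Z/p)=0$ for $s>2p$, then a $p$-power torsion class is good if and only if it is divisible by $p$ in $\Br(\wX)$.
\item The inclusions \eqref{eq:chain} are equivalences for $X$ and all of its $p$-covers if and only if $\Br(\wX)[p^\infty]$ is divisible.
\item If $X$ is a variety over a separably closed field and $H^1(X,\Z/p)=0$, then the inclusions \eqref{eq:chain} are equivalences if and only if $H^3(X,\Z_p)$ is torsion free.
\end{enumerate}
\end{cor*}

For example, the equivalence holds for all K3 surfaces. It fails at $p=2$ for the Artin--Mumford threefold.

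\begin{rmk*}
In high dimension, an individual class may lie between the two conditions of Theorem \ref{thm:C}. For such classes our exact criterion is categorical (Proposition \ref{prop:good}), and we do not give a cohomological one. Example \ref{ex:section} shows that the answer cannot be read off from the group $\Br(\wX)$.
\end{rmk*}

The proofs start from the fact that $\alpha$ is good exactly when its mod $p$ twisted $K$-theory sheaf is finitely built from the untwisted one. Once roots of unity are adjoined, this sheaf is pulled back from a local system on $K(\Z,3)$. On the Moore space $S^2\cup_pe^3$, a nonzero twist has non-unipotent monodromy. We obtain Theorem \ref{thm:C}(1) by mapping this Moore space to the pro-$p$ \'etale homotopy type. The numbers $c_r$ arise as lengths of differentials in the twisted Atiyah--Hirzebruch spectral sequences of $K(\Z,3)$.

\subsection*{Related works}

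The question and its setting are due to Ramzi \cite{Ram}. Theorem \ref{thm:B} is deduced from his computation of the strict Picard spectrum of a category of sheaves. In \cite[Remark 3.27]{Ram} he sketches why topologically trivial algebras on complex varieties are good, and notes that the remaining case is a problem of Eilenberg--Moore type. The link between such problems, nilpotence and cellularity goes back to Dwyer \cite{Dwy}; see also Shamir \cite{Sha}. Bauer \cite{Bau} studies them in Morava $K$-theory and discusses the failure over $K(\Z/2,2)$.

Moulinos \cite{Mou} compared the $K$-theory of complex Azumaya algebras with twisted topological $K$-theory. Antieau and Williams \cite{AW} used algebraic approximations to classifying spaces to turn topological obstructions into statements about Azumaya algebras, and we follow their method in our examples. We claim no originality for the untwisted spectral sequence in Lemma \ref{lm:AHSS}. Davis, Ravenel and Wilson \cite{DRW} carry out the harder computation for $K(\Z/p,2)$.

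\subsection*{Sectionwise outline}

Section \ref{sec:top} contains the topological input. Section \ref{sec:sheaves} characterizes good classes in terms of sheaves and proves Theorem \ref{thm:B}. Section \ref{sec:main} combines the two to prove Theorems \ref{thm:C} and \ref{thm:D}. Section \ref{sec:ex} proves Theorem \ref{thm:A} and gives further examples.

\subsection*{Conventions}

\begin{itemize}
\item Categories are $\infty$-categories. We write $\hom$ for mapping spectra and $\thick(M)$ for the thick subcategory generated by $M$.
\item Tensor products, modules and Picard spectra of $K(1)$-local objects are taken $K(1)$-locally. For a connective spectrum $E$, $E[p^\infty]$ is the connective fibre of $E\to E[\frac1p]$.
\item Cohomology of schemes is \'etale. As in \cite{Ram}, $\BBr(X)=\Gamma(X,B^2\Gm)$ and $\Br(X)=H^2(X,\Gm)$. The group $\pi_0(\BBr(X)[p^\infty])=H^2(X,\mu_{p^\infty})$ surjects onto the $p$-power torsion subgroup $\Br(X)[p^\infty]$, with divisible kernel $\mathrm{Pic}(X)\otimes\Z/p^\infty$.
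\item A map is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$.
\end{itemize}

\section{Twisted $K$-theory over $K(\Z,3)$}\label{sec:top}

In this section we determine the first skeleton of $K(\Z,3)$ on which mod $p$ $K$-theory, twisted by $p^r$ times the fundamental class, cannot be built from untwisted $K$-theory.

\begin{nota}
Let $\BB=K(\Z,3)$. The group $\Omega\BB=\CP^\infty$ acts on $\KU$ by tensoring with line bundles. This defines a local system $\LL$ of invertible $\KU$-modules on $\BB$.

Fix an $\mathbb E_1$-$\KU$-algebra structure on $k=\KU/p$ \cite{Ang}. Since $\pi_*k=\F_p[\beta^{\pm1}]$, every right $k$-module is a sum of shifts of $k$. Put
\[L_n=\LL^{\otimes n}\otimes_{\KU}k\simeq[n]^*L_1,\]
where $[n]$ is multiplication by $n$ on $\BB$. The constant system $L_0$ is also denoted $k$. The fibre of a local system $M$ at the base point is $M_x$.
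\end{nota}

\subsection{Monodromy on a suspension}

\begin{lm}\label{lm:susp}
Let $Z$ be a finite connected pointed complex, and let $\lambda$ be a line bundle on $Z$ with $[\lambda]\neq1$ in $k^0(Z)$. Let $h:\Sigma Z\to\BB$ be adjoint to its classifying map. Then $h^*L_1\notin\thick(k)$ in $\Fun(\Sigma Z,\Sp)$.
\end{lm}
\begin{proof}
A local system $M$ on $\Sigma Z$ has a monodromy map $\Sigma^\infty_+Z\otimes M_x\to M_x$. Restrict it to the fibre $\Sigma^\infty Z$ of $\Sigma^\infty_+Z\to\Sph$. If $D$ is the dual of $\Sigma^\infty Z$, we get a natural map $\theta:M_x\to D\otimes M_x$, which is null when $M$ is constant. The exact functor
\[M\mapsto\colim\big(M_x\xrightarrow{\theta}D\otimes M_x\xrightarrow{1\otimes\theta}D^{\otimes2}\otimes M_x\to\cdots\big)\]
therefore vanishes on $\thick(k)$. For $M=h^*L_1$, the image of $1$ at the $n$th stage is the $n$th external power of $[\lambda]-1$ in $\widetilde k^0(Z^{\wedge n})$. It is nonzero by the K\"unneth theorem for $k$.
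\end{proof}

\subsection{The Atiyah--Hirzebruch spectral sequence}

For a local system of spectra $M$ on a simply connected space $T$, the Postnikov tower of $M$ gives a spectral sequence
\[E_2^{s,t}(T,M)=H^s(T,\pi_tM_x)\Rightarrow\pi_{t-s}\Gamma(T,M),\qquad d_m:E_m^{s,t}\to E_m^{s+m,t+m-1}.\]
A class in $E_2^{s,t}$ is a cycle for $d_2,\dots,d_{m-1}$ if and only if it lifts to $\tau_{[t,t+m-2]}M$. It is a boundary for these differentials if and only if it vanishes in $\tau_{[t-m+2,t]}M$. This has the following consequence.

\begin{obs}\label{obs:window}
If $\tau_{[t,t+m-2]}M$ is constant for all $t$, then $E_m(T,M)=E_m(T,M_x)$ as subquotients of $E_2$.
\end{obs}

For $M=k$, only differentials of odd length can be nonzero. By periodicity we then drop $t$ and write $E^s_m(T)$.

Put $l_r=2p^{r+1}+2-c_r$ for $r\geq0$, and $l_{-1}=1$. For $r\geq1$ we have
\begin{equation}\label{eq:num}
2p^{r-1}+1<c_r\leq2p^r+1,\qquad l_{r-2}\leq c_{r-1}-2,\qquad l_{r-2}\leq c_r-c_{r-1}.
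\end{equation}
These are clear for $r=1$, and the bounds on $c_r$ follow from the recursion. With $j=r-2$, the other two inequalities read $c_j+c_{j+1}\geq2p^{j+1}+4$ and $c_{j+1}\leq2c_j+(p-2)(2p^{j+1}+2)$. The former follows by induction. The latter follows from the upper bound on $c_{j+1}$ when $p$ is odd. When $p=2$, the number $2c_j-c_{j+1}$ equals $1$ for $j=0,1$ and grows by $2$ when $j$ does. The bounds on $c_r$ also show that $(c_r)$ and $(l_r)$ are strictly increasing.

\begin{lm}\label{lm:AHSS}
There are classes $z_r$ of degree $c_r$ and $y_j$ of degree $2p^j+2$ such that, for $r\geq0$ and $l_{r-1}<m\leq l_r$, the monomials
\[z_r^{\epsilon}\,z_{r+1}^{\epsilon'}\prod_{j>r}y_j^{n_j}\qquad(\epsilon,\epsilon'\in\{0,1\},\ 0\leq n_j<p)\]
form a basis of $E_m(\BB)$. For $r=0$ this is asserted only in degrees $\leq c_1$. In particular, if $m$ is odd and $E_m^m(\BB)\neq0$, then $m$ is one of the $c_i$.
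\end{lm}
\begin{proof}
We use the following known facts. Let $x_0$ be the fundamental class and $x_{j+1}=P^{p^j}x_j$, where $P^i=\mathrm{Sq}^{2i}$ if $p=2$. Put $y_j=Q_0x_j$ for $j\geq1$. These classes are primitive. The monomials in them in which each $x_j$ has exponent at most $1$ form a basis of $H^*(\BB,\F_p)$. Up to sign,
\[Q_1x_0=y_1,\qquad Q_1x_1=0,\qquad Q_1x_{j+1}=y_j^p\ \ (j\geq1),\qquad Q_1y_j=0;\]
see \cite{Tam,DRW}. The $y_j$ lift to $BP$-cohomology \cite{Tam}, so they are permanent cycles. (Indeed, $y_1$ is pulled back from the space $BP\langle1\rangle_{2p+2}$, which has even cohomology \cite{Wil}, and $y_{j+1}=\pm P^{p^j}y_j$.) Finally, $\widetilde k_*(\BB)=0$ \cite{AH}. The homology spectral sequence is dual to ours and has finite terms, so for each $s>0$ we have $E^s_m(\BB)=0$ for large $m$.

The case $r=0$ holds with $z_0=x_0$ and $z_1=x_1$. The first differential has length $l_0=2p-1$ and is $Q_1$ up to a unit. Choose the sign in $z_2=x_2\pm x_0y_1^{p-1}$ so that $Q_1z_2=0$. As a complex, $H^*(\BB,\F_p)$ is the tensor product of the spans of
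\[\{1,z_1\},\qquad\{1,z_2\},\qquad\{x_0^\epsilon y_1^n\},\qquad\{x_{j+1}^\epsilon y_j^n\}\ \ (j\geq2).\]
So $E_{l_0+1}$ has the basis claimed for $r=1$, and $y_j^p=0$ on this page.

Suppose that $E_{l_{r-1}+1}$ has the basis claimed for some $r\geq1$. The pages are differential Hopf algebras. The classes $z_r$ and $z_{r+1}$ are primitive for degree reasons. The binomial formula then shows that the primitives are spanned by $z_r$, $z_{r+1}$ and the $y_j$. Differentials preserve primitives and change parity, so the next nonzero one sends some $z_i$ to a multiple of some $y_j$.

A differential from $z_{r+1}$ to $y_{r+1}$ would have length $l_{r-1}-2(p-1)$, which is too short. One from $z_r$ to $y_{r+1}$ has length $l_r$. All other possibilities have length at least $l_{r+1}$. The permanent cycle $y_{r+1}$ must be hit, and nothing of positive degree lies below $z_r$. Hence the next differential is $d_{l_r}z_r=y_{r+1}$, up to a unit. Its homology has the required basis, with $z_{r+2}=z_ry_{r+1}^{p-1}$ of degree $c_{r+2}$.

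The last assertion holds because $m\leq l_r$ is smaller than the degree of $y_{r+1}$.
\end{proof}

\begin{prop}\label{prop:first}
In the spectral sequence of $L_{p^r}$ on $\BB$, the first nonzero differential on $1\in E_2^{0,0}$ has length $c_r$. All the truncations $\tau_{[t,t+c_r-2]}L_{p^r}$ are constant.
\end{prop}
\begin{proof}
Let $m(n)\in\{3,5,\dots,\infty\}$ be the length of the first nonzero differential on $1$ for $L_n$. Suppose that $m=m(n)$ is finite. Then $\tau_{[0,m-2]}L_n$ has a section with value $1$. The action of $\tau_{\geq0}k$ turns this section into an equivalence $\tau_{[0,m-2]}k\simeq\tau_{[0,m-2]}L_n$. By periodicity and evenness, every $\tau_{[t,t+m-2]}L_n$ is a shift of this truncation, and so is constant. Observation \ref{obs:window} gives $E_m^m(\BB)\neq0$. By Lemma \ref{lm:AHSS}, $m$ is one of the $c_i$.

The map $[p]^*$ vanishes on reduced mod $p$ cohomology, so by naturality $m(pn)>m(n)$ unless both are infinite. Hence $m(p^r)\geq c_r$.

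Put $q=p^r$. If $m(q)>c_r$, then $m(q)\geq c_{r+1}>2q+1$. The pullback of $L_q$ to the $(2q+1)$-dimensional complex $\Sigma\CP^q$ then has a section with value $1$, so it is constant. This contradicts Lemma \ref{lm:susp}, because
\[[\mathcal O(q)]-1=u^q\neq0\quad\text{in }k^0(\CP^q)=\F_p[u]/u^{q+1}.\qedhere\]
\end{proof}

\subsection{Skeleta}

A local system that is not constant may still lie in $\thick(k)$. We now show that this does not happen on the critical skeleton. The result is needed only for Theorem \ref{thm:D}.

\begin{prop}\label{prop:skeleton}
Let $r\geq1$ and $d=c_r$. Let $S$ be a finite complex of dimension $d$ with a $d$-connected map to $\BB$. Then $L=L_{p^r}|_S$ does not lie in $\thick(k)\subset\Fun(S,\Mod_k)$.
\end{prop}
\begin{proof}
Put $b=c_{r-1}$ and $l=l_{r-2}$. Since $S\to\BB$ is $d$-connected, $E^s_{l+1}(S)=E^s_{l+1}(\BB)$ for $s\leq d-l$. Lemma \ref{lm:AHSS} and \eqref{eq:num} give
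\begin{equation}\label{eq:gap}
E^s_b(S)=0\qquad\text{for }0<s\leq\max(b,\,d-b+2),\ s\neq b.
\end{equation}
Likewise, $\pi_0\Gamma(\tau_{[0,d-1]}L_{p^r})$ is the same over $S$ and over $\BB$. So $d_d(1)\neq0$ in $E_d(S,L)$, by Proposition \ref{prop:first}. Let $\mu\in H^d(S,\F_p)$ represent this class. By Observation \ref{obs:window}, $\mu$ is nonzero in $E_b^d(S)$.

Call a local system \emph{minimal} if it is obtained from $0$ by finitely many steps
\[Q'=\operatorname{cofib}(f:\Sigma^{e-1}k\to Q),\]
where $f\in\pi_{e-1}\Gamma(Q)$ vanishes at $x$, that is, has positive filtration. Only the parity of $e$ matters. If $e\in\{t,t+1\}$, then $f$ lifts uniquely to $\pi_{e-1}\Gamma(\tau_{\geq t}Q)$. Comparing homotopy groups shows that $\tau_{[t,t']}Q'$ is the $t'$-truncation of the cofibre of the induced map
\[\bar f:\Sigma^{e-1}\tau_{\geq0}k\to\tau_{[t,t']}Q.\]

\emph{Step 1. If $Q$ is minimal, then every $\tau_{[t,t+b-2]}Q$ is constant.} Assume this for $Q$. Then $E_b(S,Q)=E_b(S)\otimes\pi_*Q_x$. By \eqref{eq:gap}, the attaching class $f$ has filtration at least $b$, so it lifts to $\tau_{\geq e+b-1}Q$. Thus $\bar f=0$ for $t'=t+b-2$, which proves the claim for $Q'$.

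\emph{Step 2. If $Q$ is minimal, then $N=\tau_{[0,d-b+1]}Q$ splits over $\tau_{\geq0}k$ as $N^0\oplus N^1$, where $N^i$ has homotopy only in degrees congruent to $i$ modulo $2$.} Assume this for $Q$, and take $e\in\{0,1\}$. By Step 1, $f$ lifts to
\[\pi_{e-1}\Gamma(\tau_{\geq b-1}Q)=\pi_{e-1}\Gamma(\tau_{[b-1,d]}Q)=\pi_{e-1}\Gamma(\Sigma^{b-1}N).\]
The first equality uses $\dim S=d$, and the second uses periodicity. The map from this group to $\pi_{e-1}\Gamma(N)$ is multiplication by $\beta^{(b-1)/2}$, so it respects the splitting. Hence the component $g$ of $\bar f$ in $N^{1-e}$ also lifts to $\tau_{\geq b-1}Q$.

If $g\neq0$, it is detected in an even filtration $s$ with $0<s\leq d-b+2$. The detecting class is a permanent cycle for $Q$, because $g$ lifts. It is not a boundary for $Q$: differentials into total degree $\geq-1$ start in rows $t\geq0$, so it would already be a boundary for $N$. This contradicts \eqref{eq:gap}, since $b$ is odd. Therefore $\bar f$ factors through $N^e$. The cofibre of $\Sigma^{e-1}\tau_{\geq0}k\to N^e$ has homotopy only in degrees congruent to $e$, which proves the claim for $Q'$.

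\emph{Step 3. If $L\in\thick(k)$, then there is a map from $L$ to a minimal $Q$ that is nonzero at $x$.} The groups $\pi_i\Gamma(Q)$ are finite for minimal $Q$. Starting from $k$, we can therefore form a sequence of minimal systems in which every class of positive filtration is eventually killed. Let $Q_\infty$ be its colimit and $H=\Gamma(Q_\infty)$. Since $S$ is finite, $\Gamma$ preserves this colimit. So $H\to(Q_\infty)_x$ is injective on homotopy, and $H\neq0$.

Choose a $k$-linear retraction $(Q_\infty)_x\to H$. Its adjoint $Q_\infty\to x_*H$ is an equivalence on $\hom(k,-)$, hence on $\hom(L,-)$. As $\hom(L,x_*H)\simeq H$, there is a map $L\to Q_\infty$ that is nonzero at $x$. It factors through a finite stage, since $L$ is compact.

\emph{Step 4. Conclusion.} Suppose that $L\in\thick(k)$. Take $L\to Q$ as in Step 3, and let $v\in\pi_0Q_x$ be the image of $1$. Divide $Q$ by the last stage of its construction whose fibre does not contain $v$. The quotient is minimal, and $v$ is now a nonzero class in its first cell. So we may assume that $v$ extends to a global section, and then $d_d(v)=0$. By naturality along $L\to Q$, the class $\mu\otimes v\beta^{(d-1)/2}$ vanishes in $E_d(S,Q)$.

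By Step 1 this class is nonzero in $E_b(S,Q)$. It is therefore hit by some $d_j$ with $b\leq j<d$. The source has filtration $d-j$, and \eqref{eq:gap} forces $d-j=b$. Thus $j=d-b$ is even. Up to periodicity, $d_j$ is computed in $\tau_{[t,t+j-1]}Q$ with $t\in\{0,1\}$. By Step 2 its source and target lie in different summands of this truncation. So $d_j=0$, a contradiction.
\end{proof}

\section{$K$-theory sheaves and strict Picard spectra}\label{sec:sheaves}

\subsection{Good classes and cellularity}\label{sec:cell}

For an $X$-linear category $C$, let $\cK_C$ be the \'etale sheaf $U\mapsto\K(C\otimes_{\Perf(X)}\Perf(U))$. We write $\cK$ when $C=\Perf(X)$ and $\cK_\alpha$ when $C=\Perf(X,\alpha)$. Put $\cD(X)=\Mod_{\cK}(\Sh(X_\et,\Sp_{K(1)}))$. We use the following results.

\begin{thm}[Ramzi]\label{thm:ramzi}
For every $X$ the following hold.
\begin{enumerate}
\item $K(1)$-local \'etale sheaves are closed under colimits in $K(1)$-local presheaves \cite[proof of Lemma 2.23]{Ram}.
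\item The map $\cK_\alpha\otimes_{\cK}\cK_C\to\cK_{\Perf(X,\alpha)\otimes C}$ is an equivalence \cite[Lemma 3.29]{Ram}.
\item The assignment $\alpha\mapsto\cK_\alpha\otimes\Sph_W$ induces an equivalence \cite[Theorem 3.30]{Ram}
\[\BBr(X)[p^\infty]\simeq\Gpic\big(\Mod_{\cK\otimes\Sph_W}\cD(X)\big)[p^\infty].\]
\end{enumerate}
\end{thm}

By (1), the functor $\Gamma:\cD(X)\to\Mod_{\K(X)}$ preserves colimits. Let $\Delta=\cK\otimes_{\K(X)}-$ be its left adjoint. The projection formula
\[M\otimes_{\K(X)}\Gamma(N)\simeq\Gamma(\Delta M\otimes N)\]
holds for $M=\K(X)$, and hence for all $M$. So $\Delta$ is fully faithful. We call the objects of its image \emph{cellular}. They form the localizing subcategory generated by the compact object $\cK/p$. By (2), $\cK_\alpha$ is invertible with inverse $\cK_{-\alpha}$, so $\cK_\alpha/p$ is compact as well.

\begin{prop}\label{prop:good}
For $\alpha\in\Br(X)$ the following are equivalent.
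\begin{enumerate}
\item The class $\alpha$ is good.
\item The unit of $\pi_0(\K(X)/p)$ lifts to $\pi_0\big((\K(X,\alpha)\otimes_{\K(X)}\K(X,-\alpha))/p\big)$.
\item The sheaf $\cK_\alpha$ is cellular.
\item The sheaf $\cK_\alpha/p$ lies in $\thick(\cK/p)\subset\cD(X)$.
\end{enumerate}
In particular, the good classes form a subgroup.
\end{prop}
\begin{proof}
Taking $C=\Perf(X,-\alpha)$ shows that (1) implies (2). The projection formula and Theorem \ref{thm:ramzi}(2) show that (3) implies (1). By compactness, (3) implies (4).

Let $N$ be the cofibre of the counit $U=\Delta\Gamma\cK_\alpha\to\cK_\alpha$. Then $\Gamma N=0$, and (3) says that $N=0$. Condition (4) gives $N/p=0$, so it implies (3).

Finally, assume (2). By the projection formula, the K\"unneth map for $\alpha$ and $-\alpha$ is $\hom(\cK_\alpha,U)\to\hom(\cK_\alpha,\cK_\alpha)$. So the reduction map $\cK_\alpha\to\cK_\alpha/p$ factors through $U/p$. Since $\hom(U/p,N/p)=0$, the map
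\[\pi_*\hom(\cK_\alpha/p,N/p)\to\pi_*\hom(\cK_\alpha,N/p)\]
is zero. Its image is the kernel of $p$ on the target, and the target is killed by $p^2$. Thus the target vanishes. It follows that $\hom(N,N/p)=0$, and $N=0$ by $p$-completeness.

For the last assertion, (2) is symmetric in $\pm\alpha$, and cellular objects are closed under tensor products.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The functor $\Delta$ induces a fully faithful symmetric monoidal functor on $\Sph_W$-modules. Through Theorem \ref{thm:ramzi}(3), it identifies $\Gpic(\K(X)\otimes\Sph_W)[p^\infty]$ with a union of components of $\BBr(X)[p^\infty]$. On good classes, the counit $\Delta\K(X,\alpha)\to\cK_\alpha$ is a symmetric monoidal natural equivalence. So the map of the theorem is the inclusion of the good components into this union.

Conversely, take a component in the union, with underlying Brauer class $\alpha$. Then $\cK_\alpha\otimes\Sph_W$ is in the image of $\Delta$. As a spectrum, $\Sph_W$ is a $p$-completed sum of spheres, with the unit as one summand. So $\cK_\alpha$ is a retract of a cellular object. By Proposition \ref{prop:good}, $\alpha$ is good.
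\end{proof}

\subsection{Reduction to a local system}

\begin{lm}\label{lm:descent}
Good classes are stable under pullback. A class on $X$ that is good on $\wX$ is good.
\end{lm}
\begin{proof}
Condition (2) of Proposition \ref{prop:good} is stable under pullback. The groups in that condition take cofiltered limits of schemes with affine transition maps to colimits. So a class that is good on $\wX$ is good on some $p$-cover.

It remains to descend along $Y\to X$, where $Y$ is either $X_\infty$ or a $\Z/p$-torsor. In both cases
\[\K(Y)\otimes_{\K(X)}\K(C)\simeq\K(\Perf(Y)\otimes_{\Perf(X)}C)\]
for all $C$, by \cite[Theorems 1.4 and 3.11]{BCM} and \cite[Lemma 3.1]{Ram} respectively. So the K\"unneth map for $\alpha$ and $-\alpha$ on $Y$ is the base change of the one on $X$. This base change is conservative. In the first case $\K(Y)=\K(X)\otimes\KU$. In the second, $\K(Y)_{h\Z/p}\simeq\K(Y)^{h\Z/p}\simeq\K(X)$ by Tate vanishing and descent.
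\end{proof}

A section $f$ of the constant \'etale sheaf on a space $T$ defines a t-exact pullback functor $f^*:\Fun(T,\Sp)\to\Sh(X_\et,\Sp)$. This applies to a class $\xi\in H^2(X,\Z/p^\infty)$, with $T=K(\Z/p^\infty,2)$. We pull $L_n$ back to this space along the map to $\BB$ induced by $\Z/p^\infty\subset S^1$.

\begin{lm}\label{lm:compare}
Let $X$ be a scheme over $\Z[\frac1p,\zeta_{p^\infty}]$, and let $\xi\in H^2(X,\Z/p^\infty)=H^2(X,\mu_{p^\infty})$ have Brauer class $\alpha$. There is a map of sheaves of $\KU$-modules $\xi^*L_1\to\cK_\alpha/p$ that is an isomorphism on homotopy sheaves.
\end{lm}
\begin{proof}
The roots of unity give a map $B\Z/p^\infty\to\PPic(X)$, and hence an $\mathbb E_\infty$-map $\Sph[B\Z/p^\infty]\to\K(X)$. By the $p$-adic form of Snaith's theorem, this factors through $\KU_p$ \cite[\S3]{BCM}. We obtain a $\KU$-linear, $B\Z/p^\infty$-equivariant map from the constant sheaf $k$ to $\cK/p$. It is an equivalence on stalks by Gabber--Suslin rigidity.

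The class $\xi$ defines a $B\Z/p^\infty$-torsor, and $\Perf(-,\alpha)$ is the twist of $\Perf(-)$ by this torsor. Twisting $k\to\cK/p$ in the same way gives the required map. \'Etale locally it agrees with the untwisted one.
\end{proof}

\section{The K\"unneth formula for Azumaya algebras}\label{sec:main}

\subsection{The obstruction}\label{sec:nec}

\begin{prop}\label{prop:obstruction}
Let $X$ be a connected scheme over $\Z[\frac1p,\zeta_{p^\infty}]$ with $H^1(X,\Z/p)=0$. If the Brauer class $\alpha$ of $\xi\in H^2(X,\Z/p^\infty)$ is good, then $\xi$ is divisible by $p$.
\end{prop}
\begin{proof}
Suppose that $\xi$ is not divisible by $p$, and let $P=S^2\cup_pe^3$. By induction along a central series, every torsor on $X$ under a finite $p$-group is trivial.

\emph{Step 1. Mapping $P$ to the pro-$p$ homotopy type.} Consider the pairs $(T,f)$, where $T$ is a $p$-finite space and $f$ is a section of the constant sheaf $T$ on $X$. They form a category with finite limits, which is therefore cofiltered. Taking Eilenberg--MacLane spaces as targets shows that
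\begin{equation}\label{eq:shape}
\colim_{(T,f)}H^*(T,\F_p)=H^*(X,\F_p).
\end{equation}
Since $X$ is qcqs, $\xi$ comes from a pair with space $T_0=K(\Z/p^n,2)$ for some $n$. By our hypotheses, every $f$ lifts to the universal cover of a component of $T$. So we may restrict to the coinitial system $I$ of simply connected pairs over $T_0$.

Each $T$ in $I$ carries a class
\[\xi_T\in H^2(T,\Z/p^\infty)=\mathrm{Hom}(\pi_2T,\Z/p^\infty)\]
that pulls back to $\xi$. It is not divisible by $p$, so it is nonzero on some element of order $p$ in $\pi_2T$. Hence there is a map $w:P\to T$ with $w^*\xi_T\neq0$. The space of such maps is nonempty and $\pi$-finite. A cofiltered limit of nonempty $\pi$-finite spaces is nonempty \cite[\S2.3]{DAG}. We can therefore choose such maps $w_T$ coherently for all $T$ in $I$.

\emph{Step 2. Pulling sheaves back to $P$.} Let $\cU\subset\Sh(X_\et,\Sp)$ consist of the sheaves whose homotopy sheaves are constant finite $p$-groups. Constant finite abelian $p$-groups are closed under kernels and cokernels because $X$ is connected. They are closed under extensions because their torsors are trivial. So $\cU$ is thick and stable under truncation. Its bounded part $\cU^b$ is the stable subcategory generated by $\F_p$.

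For $T$ in $I$, define $\cU^b(T)\subset\Fun(T,\Sp)$ in the same way. We claim that
\[\colim_I\cU^b(T)\to\cU^b\]
is an equivalence. It suffices to compare the endomorphism spectra $\hom_{\Sp}(\F_p,\Gamma(-,\F_p))$ of the generators. The spectrum $\F_p$ is of finite type, so $\hom_{\Sp}(\F_p,-)$ preserves filtered colimits of coconnective spectra. The claim thus follows from \eqref{eq:shape}.

The functors $w_T^*$ now define a t-exact functor $\Phi:\cU^b\to\Fun(P,\Sp)$. The target is left and right complete. So $\Phi$ has a t-exact extension to $\cU$, given by
\[\Phi(M)=\lim\nolimits_j\colim_i\Phi(\tau_{[-i,j]}M).\]
This extension inverts maps that are isomorphisms on homotopy sheaves. By Lemma \ref{lm:compare}, it sends $\cK/p$ to $k$ and $\cK_\alpha/p$ to $h^*L_1$, where $h$ is the composite $P\to T_0\to\BB$.

\emph{Step 3. Conclusion.} Write $P=\Sigma Z$ with $Z=S^1\cup_pe^2$. The Bockstein $H^2(P,\Z/p^\infty)\to H^3(P,\Z)=\Z/p$ is an isomorphism. So $h$ corresponds to a nontrivial line bundle $\lambda$ on $Z$. Then $[\lambda]-1$ generates $\widetilde{\KU}{}^0(Z)=\Z/p$, and is nonzero modulo $p$. Lemma \ref{lm:susp} gives $h^*L_1\notin\thick(k)$. Hence $\cK_\alpha/p\notin\thick(\cK/p)$, and $\alpha$ is not good.
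\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
A connected component $Y$ of $\wX$ is the limit of its open and closed neighbourhoods, so $H^1(Y,\Z/p)=0$. By Lemma \ref{lm:descent} and Proposition \ref{prop:obstruction}, $\alpha$ is divisible by $p$ on $Y$. It is then divisible by $p$ on one of these neighbourhoods. Finitely many such neighbourhoods cover $\wX$, and they can be made disjoint.
\end{proof}

\subsection{Divisible classes}\label{sec:suff}

We use the following form of Thomason's descent theorem, due to Clausen and Mathew \cite[Theorem 7.14, Corollary 3.29 and Proposition 2.10]{CM}. On a finite-dimensional scheme over $\Z[\frac1p,\zeta_{p^\infty}]$, the mod $p$ \'etale cohomological dimension is finite, and $\cK_\alpha/p$ is the limit of its Postnikov tower.

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
The scheme $\wX$ is integral over $X$, so it is finite-dimensional. By Lemma \ref{lm:descent} we may work on $\wX$. Choose $\eta\in H^2(\wX,\Z/p^\infty)$ such that $p^r\eta$ has Brauer class $\alpha$. By Lemma \ref{lm:compare}, $\cK_\alpha/p$ has the same Postnikov truncations as $(p^r\eta)^*L_1=\eta^*L_{p^r}$.

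Proposition \ref{prop:first} therefore gives a section of $\tau_{\leq c_r-2}(\cK_\alpha/p)$ with value $1$ in $\pi_0=\Z/p$. The obstructions to lifting it up the Postnikov tower lie in $H^{t+1}(\wX,\Z/p)$ for $t\geq c_r-1$. These groups vanish, so we obtain a $\cK$-linear map $\cK\to\cK_\alpha/p$ with value $1$.

Multiplication by $p$ is null on $\KU/p$ as a $\KU$-module. Hence our map extends to $\cK/p\to\cK_\alpha/p$. The extension is $\KU$-linear and is an isomorphism on $\pi_0$, so it is an isomorphism on all homotopy sheaves. By Postnikov completeness it is an equivalence. Now apply Proposition \ref{prop:good}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Part (1) is Theorem \ref{thm:C} with $r=1$.

By Theorem \ref{thm:B}, the inclusions \eqref{eq:chain} are equivalences exactly when all $p$-power torsion classes are good. Every class in $\Br(\wX)[p^\infty]$ comes from a $p$-power torsion class on a $p$-cover. If all of these are good, Theorem \ref{thm:C}(1) shows that the group is divisible. Conversely, suppose that it is divisible. Theorem \ref{thm:C}(2), with $r$ large, shows that all its elements are good. Every $p$-cover $Y$ pulls back to a finite disjoint union of copies of $\wX$, and this union is a limit of towers of $\Z/p$-torsors over $Y$. The proof of Lemma \ref{lm:descent} then shows that all $p$-power torsion classes on $Y$ and on $X$ are good. This proves (2).

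In (3) we can take $\wX=X_\infty$, which is a profinite set of copies of $X$. By Theorem \ref{thm:C}, the condition is that $\Br(X)[p^\infty]$ be divisible, or equivalently that $H^2(X,\Z/p^\infty)$ be divisible. The quotient of the latter by its maximal divisible subgroup is the torsion subgroup of $H^3(X,\Z_p)$.
\end{proof}

\subsection{Optimality}\label{sec:opt}

\begin{lm}\label{lm:approx}
Let $n$ be a power of $p$ and $d\geq3$. There is a smooth affine complex variety $V=V_{n,d}$ of dimension $d$, with an Azumaya algebra $A$ of degree $n$, whose classifying map $V(\CC)\to BPU(n)$ is $d$-connected. It is simply connected, and
\[H^2(V,\Z/p^\infty)=\Br(V)[p^\infty]=\Z/n\]
is generated by the class of $A$.
\end{lm}
\begin{proof}
The construction is standard; compare \cite{AW}. Take a smooth quasi-projective approximation $U/PGL_n$, where $U$ is open in a representation and has complement of large codimension \cite{Tot}. Replace it by an affine variety using Jouanolou's device. A general affine linear section of dimension $d$ has a $d$-connected inclusion, by the Lefschetz theorem of \cite[Part II, \S1.2]{GM}.

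Thus $\pi_1=0$ and $H_2=\pi_2BPU(n)=\Z/n$, which computes $H^2(V,\Z/p^\infty)$. The kernel of the map to $\Br(V)$ is divisible, hence zero.
\end{proof}

The fundamental class on a skeleton of $\BB$ has infinite order, so that skeleton does not lift to any $BPU(n)$. We get around this by lifting the group algebra of its loop space instead, modulo a power of $p$.

\begin{proof}[Proof of Theorem \ref{thm:D}]
Put $d=c_r$ and $q=p^r$. By Artin vanishing and Theorem \ref{thm:C}(2), the class $pq[A]$ is good on every $V_{n,d}$. It suffices to find $n$ such that $q[A]$ is not good. For $r=0$, take $n=p$ and apply Proposition \ref{prop:obstruction}.

Let $r\geq1$. Choose $S\to\BB$ as in Proposition \ref{prop:skeleton}, with one vertex and no cells of dimension $1$ or $2$. By Burklund's theorem \cite{Bur}, $\Lambda=\Sph/p^5$ admits an $\mathbb E_2$-ring structure. The functor $T\mapsto\Lambda[\Omega T]$, from pointed connected spaces to $\mathbb E_1$-$\Lambda$-algebras, preserves colimits. For $i\geq1$ it sends $S^{i+1}$ to the free algebra on a class of degree $i$. So $\Lambda[\Omega S]$ is built from finitely many $\mathbb E_1$-cells of dimension at most $d-1$. In particular it is compact.

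Form $\colim_NPU(p^N)$ along the block diagonal maps. Its map to $\CP^\infty$ has fibre $\colim_NU(p^N)=U[\frac1p]$, which is acyclic modulo $p$. Hence
\[\colim_N\Lambda[PU(p^N)]\simeq\Lambda[\CP^\infty].\]
By compactness, $\Lambda[\Omega S]\to\Lambda[\CP^\infty]$ factors through $\Lambda[PU(n)]$ for some $n=p^N$. Let $V=V_{n,d}$. The map $\Lambda[\Omega V(\CC)]\to\Lambda[PU(n)]$ is $(d-1)$-connected. Lifting one cell at a time, we obtain an algebra map
\[\varphi:\Lambda[\Omega S]\to\Lambda[\Omega V(\CC)]\qquad\text{over }\Lambda[\CP^\infty].\]

Suppose that $q[A]$ is good. Pull condition (4) of Proposition \ref{prop:good} back to the manifold $V(\CC)$. There all sheaves are hypercomplete, and local systems form a full subcategory of sheaves. Lemma \ref{lm:compare} then gives $L_q\in\thick(k)$ in $\Fun(V(\CC),\Mod_{\KU})$. (The sign convention for $[A]$ is immaterial, since good classes form a subgroup.)

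Now apply $\Lambda\otimes(-)\otimes_{\KU}k$, restrict scalars along $\varphi$, and forget the action of $\Lambda$. This is an exact functor to $\Fun(S,\Mod_k)$. Since $\varphi$ lies over $\Lambda[\CP^\infty]$, it sends $L_j$ to
\[\LL^{\otimes j}|_S\otimes_{\KU}(\Lambda\otimes k\otimes_{\KU}k),\]
which is a nonzero finite sum of shifts of $L_j|_S$. So $L_q|_S\in\thick(k)$, contradicting Proposition \ref{prop:skeleton}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Counterexamples in low dimension}\label{sec:counter}

On a smooth projective variety, failure of the K\"unneth formula rules out invertibility altogether.

\begin{lm}\label{lm:inv}
Let $X$ be smooth and projective over $\CC$. If $M=\K(X,\alpha)$ is an invertible $\K(X)$-module, then $\alpha$ is good.
\end{lm}
\begin{proof}
Put $N=\cK_\alpha\otimes\Delta M^{-1}$. By the projection formula, $\Gamma N$ is free on a section $f:\cK\to N$. Let $x$ be a closed point. Multiplication by $[\mathcal O_x]$ on $\Gamma N$ factors through the restriction to
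\[N(x)=\K(x,\alpha)\otimes_{\K(X)}M^{-1},\]
which is an invertible $\KU_p$-module. The class $[\mathcal O_x]$ has Euler characteristic $1$, so it is not divisible by $p$ in $\pi_0\K(X)$. Hence $f$ is not divisible by $p$ in $\pi_0N(x)$, and so it generates $N(x)$.

By rigidity, $f:\cK/p\to N/p$ is an equivalence on stalks at closed points. It is therefore an isomorphism on homotopy sheaves. The module $M^{-1}/p$ is compact, so $N/p\in\thick(\cK_\alpha/p)$. Both sheaves are thus hypercomplete, and $f$ is an equivalence. So $\cK_\alpha\simeq\Delta M$ is cellular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:good}, the K\"unneth map for $A$ and $A^{\mathrm{op}}$ is an equivalence only if $[A]$ is good.

For the affine example, take $X=V_{p,3}$. Then $H^2(X,\Z/p^\infty)=\Z/p$, and by Proposition \ref{prop:obstruction} only its zero element is good. Theorem \ref{thm:B} gives the claim about $\Gpic$.

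For the projective example we use a theorem of Ekedahl \cite[Theorem 1.3]{Eke}. It provides a smooth projective $X$ with a map to $B(PGL_p\times\Gm)$ that is an isomorphism on integral cohomology in any prescribed range of degrees. So we can arrange that $H_1(X,\Z)=0$, and that the torsion subgroup of $H^3(X,\Z)$ is $\Z/p$, generated by the topological class of the resulting algebra $A$. By the Lefschetz theorem, these properties persist on a general linear section of dimension three. There $[A]$ is not divisible by $p$, so it is not good by Proposition \ref{prop:obstruction}. By Lemma \ref{lm:inv}, $\K(A)$ is not invertible.
\end{proof}

\begin{ex}
The Artin--Mumford threefold \cite{AM} is simply connected and has nonzero $2$-torsion in $H^3(X,\Z)$. By part (3) of the Corollary, it is a unirational counterexample at $p=2$.
\end{ex}

\begin{ex}
There are reducible projective counterexamples of dimension two. Let $f(x,y,z)$ define a smooth complex plane curve $C$ of degree $p$. The surface $w^2=f^2$ in $\mathbb P(1,1,1,p)$ consists of two planes glued along $C$. It is simply connected by van Kampen's theorem. By Mayer--Vietoris, its third integral cohomology is the cokernel of $\Z^2\to H^2(C,\Z)$, which is $\Z/p$.
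\end{ex}

\begin{ex}\label{ex:section}
Let $V$ be the variety constructed for Theorem \ref{thm:D}, with $r\geq1$, and let $V'\subset V$ be a general affine linear section of dimension three. Both are simply connected, and restriction is an isomorphism on $\Br(-)[p^\infty]$. The good classes have index $p^{r+1}$ on $V$. By part (1) of the Corollary, they have index $p$ on $V'$.
\end{ex}

\subsection{New cases of the equivalence}

In the following cases every $p$-power torsion class is good, so $A\mapsto\K(A)$ defines an equivalence
\[\BBr(X)[p^\infty]\simeq\Gpic(\K(X)\otimes\Sph_W)[p^\infty].\]

\begin{ex}
Theorem \ref{thm:C}(2) with $r=0$ applies to every finite-dimensional $X$ such that $X_\infty$ has mod $p$ cohomological dimension at most $2$. This includes curves and affine surfaces over separably closed fields. So the affine threefold and the projective surface above have the smallest possible dimensions among affine and among arbitrary complex varieties, respectively.

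It also includes affine surfaces over finite fields and affine curves over number fields. Indeed, after adjoining $\zeta_{p^\infty}$ these fields have mod $p$ cohomological dimension $0$ and at most $1$, respectively.
\end{ex}

\begin{ex}
Part (3) of the Corollary applies to K3 surfaces, and to smooth complete intersections of dimension at least two in projective space, over a separably closed field. A complex K3 surface of Picard rank $\rho$ has $\Br(X)[p^\infty]=(\Z/p^\infty)^{22-\rho}$. All of these classes are good, although no nonzero one is split by a $p$-cover.
\end{ex}

\end{document}
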